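# The polylogarithmic distance exponent of scale-free spatial random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine graph distances, up to constant factors, in the polylogarithmic regime of kernel-based spatial random graphs. For scale-free percolation and geometric inhomogeneous random graphs, the exponent equals that of long-range percolation for every degree exponent $\tau>3$. This closes the gap left by Hao–Heydenreich and by Lakis–Lengler–Petrova–Schiller. For the soft Boolean model with $\tau<3$ we find a new exponent, given by a transcendental equation, which answers a question of Lüchtrath. The proof adapts the method of degree layers and truncated path counting that Baroni, van der Hofstad and Komjáthy used for competition on the configuration model.

## 1. Introduction

### 1.1 The model

The vertex set is $\mathbb Z^d$ or a unit-intensity Poisson process on $\mathbb R^d$, with $d\ge1$. Vertices carry i.i.d. weights with $\mathbb P(W>w)=w^{1-\tau}$ for $w\ge1$, where $\tau>2$. Given the weighted vertices, each pair $x,y$ is joined independently with probability $\varphi(W_x,W_y,|x-y|)$.

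The function $\varphi$ is symmetric and non-decreasing in the weights, and non-increasing in the distance. For some $\alpha>1$ and $\sigma\ge0$ it satisfies, up to constant factors,
$$
\varphi(w,w',R)\asymp\min\Big\{1,\frac{\kappa(w,w')}{R^d}\Big\}^{\alpha},\qquad \kappa(w,w')=(w\vee w')(w\wedge w')^\sigma. \tag{1}
$$
We follow the parametrisation of [JKM]. The case $\sigma=1$ contains scale-free percolation and infinite geometric inhomogeneous random graphs. The case $\sigma=0$ contains the soft Boolean model.

Call the graph $G$. Write $D$ for its graph distance and $B_k=\{y:D(0,y)\le k\}$. In the Poisson case, $\mathbb P^0$ and $\mathbb P^{0,x}$ denote the laws with vertices added at $0$, or at $0$ and $x$. On the lattice both equal $\mathbb P$.

### 1.2 Previous results

Put $\Delta_0(\alpha)=1/\log_2(2/\alpha)$.

**Long-range percolation** ($W\equiv1$, $1<\alpha<2$). Biskup [B04] proved $D(0,x)=(\log|x|)^{\Delta_0(\alpha)+o(1)}$. Biskup and Lin [BL] obtained bounds up to constants when all nearest-neighbour edges are present.

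**Scale-free percolation** ($\sigma=1$, $\tau>3$, $1<\alpha<2$). The upper exponent $\Delta_0(\alpha)$ is inherited from long-range percolation. The successive lower exponents are:

- $1$, by Deijfen, van der Hofstad and Hooghiemstra [DHH];
- $\Delta_0(\min\{\alpha,(\tau-1)/2\})-\varepsilon$, by Hao and Heydenreich [HH];
- $\Delta_0(\min\{\alpha,\tau-2-\varepsilon\})$, by Lakis, Lengler, Petrova and Schiller [LLPS].

The exponent was therefore open for $3<\tau<2+\alpha$.

**Soft Boolean model.** Gracar, Grauer and Mörters [GGM] proved that distances are doubly logarithmic if $\alpha(\tau-2)<1$, and that they are not if $\alpha(\tau-2)>1$. Lüchtrath [L] proved a linear lower bound if $\alpha>\max\{2,1+1/(\tau-2)\}$, for every $\sigma<\tau-2$. He poses the problem of identifying the power of the logarithm in the intermediate range with $\tau<3$.

### 1.3 New results

Put $\rho=\min\{1,\tau-2\}$. Throughout we assume
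$$
0\le\sigma<\tau-2,\qquad \frac1\rho<\alpha<1+\frac1\rho. \tag{2}
$$
For $\sigma<\tau-2$, this is the whole open region between the doubly logarithmic and the linear regime. Define $q>1$ and $\Delta>1$ by
$$
\boxed{\ \alpha^{-q}+(\alpha\rho)^{-q}=1,\qquad \Delta=\frac q{q-1}.\ } \tag{3}
$$
The solution $q$ exists and is unique by (2).

We call $G$ *supercritical* if at least one of the following holds.

- **(S1)** Bond percolation on $G$, with some retention probability less than $1$, has an infinite cluster.
- **(S2)** $G$ has an infinite cluster, and $\mathbb E\int_{|z|>1}-\log(1-\varphi(W,W',|z|))\,dz<\infty$ for independent weights $W,W'$.
- **(S3)** The vertex set is $\mathbb Z^d$ and all nearest-neighbour edges are present.

Scale-free percolation as in [DHH] satisfies (S2) whenever it percolates. Poisson models in which $\varphi$ is a function of $\lambda/R^d$ and the weights satisfy (S1) for all $\lambda>\lambda_c$. Indeed, by scaling, lowering $\lambda$ amounts to site percolation, and bond percolation percolates whenever site percolation with the same parameter does.

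**Theorem 1.** *Assume (2). There are constants $c,C\in(0,\infty)$ such that the following hold.*

*(i) $\mathbb P^{0,x}\big(D(0,x)\ge c(\log|x|)^\Delta\big)\to1$ as $|x|\to\infty$. Moreover, $\mathbb P^0$-almost surely, $B_k\subset\{|y|\le \exp(Ck^{1/\Delta})\}$ for all large $k$.*

*(ii) If $G$ is supercritical, then*
$$
\mathbb P^{0,x}\big(c(\log|x|)^\Delta\le D(0,x)\le C(\log|x|)^\Delta\ \big|\ D(0,x)<\infty\big)\to1 .
$$
*Moreover, almost surely on the event that the cluster of $0$ is infinite, $ck^{1/\Delta}\le\log|B_k|\le Ck^{1/\Delta}$ for all large $k$.*

If $\tau\ge3$, then $\Delta=\Delta_0(\alpha)$. This settles scale-free percolation for all $\tau>3$ and $\alpha\in(1,2)$.

If $\tau<3$, the exponent depends on $\tau$. It tends to $1$ at the doubly logarithmic boundary and to $\infty$ at the linear boundary. For example, the soft Boolean model with $\tau=5/2$ and $\alpha=\sqrt5$ has distances of order $(\log|x|)^2$.

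The boundary cases of (2), including $\sigma=\tau-2$, are not treated here.

**Corollary 2.** *Consider supercritical scale-free percolation on $\mathbb Z^d$ with $\tau>3$ and $1<\alpha<2$. Give the edges i.i.d. strictly positive costs of finite mean. Given that $0$ and $x$ are connected, their first-passage distance lies between two positive constant multiples of $(\log|x|)^{\Delta_0(\alpha)}$, with probability tending to one.*

For exponential costs, the previous lower exponent was $\Delta_0(\min\{\alpha,(\tau-1)/2\}-\varepsilon)$ [LLPS].

### 1.4 Method

The guiding idea comes from [BHK, Sections 3 and 5]. One finds a deterministic sequence of degree layers that an exploration can climb. One then shows that no path gets ahead of this schedule, by counting paths up to the first vertex that does. Truncated path counts also appear in [DMM, GGM].

In [BHK] the layers grow doubly exponentially. Ours grow like $\exp(Ck^{1/\Delta})$, and we test each path against the schedules of *both* endpoints. A path that obeys both is cut at its longest edge, as in the inductions of Trapman [T] and Biskup [B11]. A path that obeys only one is cut where it first violates the other. This avoids the divergent weight integrals that restrict [LLPS] to $\alpha<\tau-2$.

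The following heuristic for (3) is made rigorous in Section 3. A set of $e^{N_1}$ vertices reaches a hub of weight $e^{N_1/(\alpha\rho)}$. If $\rho=1$, the set itself plays the role of this hub. The hub is adjacent to typical sets of size $e^{N_2}$ throughout a volume $\exp(N_1/(\alpha\rho)+N_2/\alpha)$. If reaching $e^N$ vertices takes $N^\Delta$ steps, optimising over $N_1,N_2$ by Hölder's inequality gives (3).

**Notation.** Set
$$
\chi=\alpha\rho\in(1,\alpha],\qquad \eta=\frac1\chi+\frac1\alpha-1>0,\qquad\text{so that}\qquad \frac{1+\rho}{\chi}=1+\eta .
$$
Constants $c,C$ may change from line to line.

## 2. The lower bound

### 2.1 Reduction to a lattice model

First suppose $\tau>3$, and put $\widetilde W=W^{(\tau-1)/2}$. Then $\mathbb P(\widetilde W>w)=w^{-2}$, and
$$
\kappa(W,W')\le(\widetilde W\vee\widetilde W')(\widetilde W\wedge\widetilde W')^{\tilde\sigma},\qquad \tilde\sigma=\frac{2(1+\sigma)}{\tau-1}-1<1 .
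$$
Increasing $\sigma$ only increases the kernel. So in every case we may assume that $\mathbb P(W>w)=w^{-1-\rho}$, that $0<\sigma<\rho$, and that the upper bound in (1) holds.

Next contract each unit cube centred at $z\in\mathbb Z^d$ to a point. This does not increase graph distances, and it moves vertices by at most $\sqrt d$. Let $n_z$ be the number of vertices in the cube and $M_z$ their largest weight, with $M_z=1$ if $n_z=0$. Put $\widehat W_z=(1\vee n_z)^{1/(\alpha\sigma)}M_z$.

Under each of $\mathbb P^0$ and $\mathbb P^{0,x}$ these variables are independent, and
$$
\mathbb P(\widehat W_z>w)\le \mathbb E\big[(1\vee n_z)^{1+(1+\rho)/(\alpha\sigma)}\big]\,w^{-1-\rho}\le Cw^{-1-\rho}.
$$
Also $n_zn_{z'}\kappa(M_z,M_{z'})^\alpha\le\kappa(\widehat W_z,\widehat W_{z'})^\alpha$. Hence the contracted graph is stochastically contained in the following model, for a sufficiently large $\lambda$.

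> The vertex set is $\mathbb Z^d$. The weights are i.i.d. with $\mathbb P(W>w)=w^{-1-\rho}$. The edge $xy$ is present if and only if $U_{xy}\le\lambda\,\kappa(W_x,W_y)^\alpha|x-y|^{-d\alpha}$, where the $U_{xy}$ are independent uniform variables on $[0,1]$.

We work in this model for the rest of Section 2, and write $\bar\sigma=\sigma/\rho\in(0,1)$.

### 2.2 The layers

Put $r=\alpha(d+4)$ and $p=r/\eta$, and fix $L>(p+r)\Delta q$. For $t\ge0$ define
$$
F(t)=t^{1/\Delta},\qquad f(t)=LF(t)-p\log(1+t),\qquad g(t)=f(t)-r\log(1+t).
$$
Differentiating, and using $t^{1/q}\le1+t$ and $t^{1+1/q}\le(1+t)^2$, shows that $f$ and $g$ are strictly increasing and concave. Both vanish at $0$.

The *level* $\ell_x\ge0$ of a vertex is defined by $W_x=e^{f(\ell_x)/\chi}$. Its law is
$$
\mu(ds)=(1+\eta)f'(s)e^{-(1+\eta)f(s)}\,ds .
$$
For $t\ge1$,
$$
\int_t^\infty e^{f(s)/\chi+g(s)/\alpha}\mu(ds)=(1+\eta)\int_t^\infty \frac{f'(s)\,ds}{(1+s)^{d+4}}\le Ct^{-d-3}. \tag{4}
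$$

For $t,b\ge0$ define
$$
\Psi(t,b)=\max_{b\le h\le t\vee b}\Big\{\frac{f(h)}\chi+\frac{g(t+b-h)}\alpha\Big\}.
$$
In particular, $\Psi(t,b)=f(b)/\chi+g(t)/\alpha$ when $b\ge t$.

**Lemma 3.** *There is a constant $C$ such that the following hold for non-negative arguments.*

*(a) If $s\le t$, then*
$$\Psi(t,s)-\eta f(s)\le g(t)-(d+4)\log(1+t)+r\log(1+s)+C.$$

*(b) If $b+m\le s\le t-m$, then*
$$\Psi(t-m,s)+g(b+m)/\alpha\le\Psi(t,b)+g(s)/\alpha.$$

*(c) If $h\le t$ and $h'=t+b-h$, then*
$$(\alpha/\chi-1)f(h\vee b)+f(h\vee h')+g(h\wedge h')\le\alpha\Psi(t,b)+C.$$

*Proof.* (a) Let $h\in[s,t]$ attain the maximum in $\Psi(t,s)$, and put $h'=t+s-h\in[s,t]$. We claim that
$$
F(h)/\chi+F(h')/\alpha-\eta F(s)\le F(t). \tag{5}
$$
Fix $h$ and $t$, and regard the left side as a function of $S=F(s)\in[0,F(h)]$. It is convex, because $F(h')=(S^\Delta+t-h)^{1/\Delta}$. At $S=0$ it is at most $F(t)$, by Hölder's inequality and (3). At $S=F(h)$ it equals $F(t)/\alpha+(1-1/\alpha)F(h)\le F(t)$. This proves (5).

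Choose $\delta_0>0$ with $1/\chi+\delta_0^{1/\Delta}<1$. If $h\wedge h'\le\delta_0t$, then $\Psi(t,s)\le(1/\chi+\delta_0^{1/\Delta})LF(t)$, which implies (a).

Otherwise, both $\log(1+h)$ and $\log(1+h')$ are at least $\log(1+t)-C$. Then (5) gives
$$
\Psi(t,s)-\eta f(s)\le LF(t)-\big(p(1+\eta)+r/\alpha\big)\log(1+t)+p\eta\log(1+s)+C .
$$
This is (a), since $p\eta=r$ and $r/\alpha=d+4$.

(b) Let $h\in[s,t-m]\subset[b,t]$ attain the maximum in $\Psi(t-m,s)$. Since $s\ge b+m$ and $t-m-h\ge0$, concavity gives
$$
g(s+t-m-h)-g(s)\le g(t+b-h)-g(b+m).
$$
Now use the same $h$ in the definition of $\Psi(t,b)$.

(c) If $h\ge b$, then $h,h'\in[b,t]$. The left side is then at most $(\alpha/\chi) f(h\vee h')+g(h\wedge h')\le\alpha\Psi(t,b)$.

If $h<b$, then $h\le t\wedge b\le t\vee b\le h'\le2(t\vee b)$. Concavity gives $g(h)+g(h')\le g(t)+g(b)$, and so
$$
f(h')+g(h)\le f(t\vee b)+g(t\wedge b)+r\log2 .
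$$
The left side of (c) is therefore at most $(\alpha/\chi)f(t\vee b)+g(t\wedge b)+C\le\alpha\Psi(t,b)+C$. ∎

### 2.3 Counting good paths

Let $T\ge1$ be a constant to be chosen. All paths are self-avoiding. Call a path $(x_0,\dots,x_k)$ *good* if
$$
\ell_{x_i}\le\ell_{x_0}+iT\qquad\text{for all }0<i<k .
$$
The last vertex is unrestricted. For $k\ge1$ define
$$
V_k(a,b)=\sum_{y\ne0}\mathbb P\big(\text{there is a good path of length $k$ from $0$ to $y$}\ \big|\ \ell_0=a,\ \ell_y=b\big).
$$

We use the van den Berg–Kesten–Reimer (BKR) inequality. Under a product measure on $[0,1]^n$, the probability that two Borel events are certified by disjoint sets of coordinates is at most the product of their probabilities (see [AGH]). No monotonicity is required. It applies to our path events by restricting the paths to a finite box and letting the box grow.

**Proposition 4.** *If $T$ is sufficiently large, then for all $k\ge1$ and $a,b\ge0$,*
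$$
V_k(a,b)\le t^{d+1}e^{\Psi(t,b)},\qquad\text{where }t=a+kT. \tag{6}
$$

*Proof.* Constants in this proof do not depend on $T,k,a,b$. We use strong induction on $k$. The argument needs no induction hypothesis when $k=1$.

**Step 1: moment bounds.** Let $\nu_0^a$ be the unit mass at $a$. For $i\ge1$ let
$$
\nu_i^a(ds)=V_i(a,s)\,\mathbf 1\{s\le a+iT\}\,\mu(ds).
$$
We claim that for $0\le i<k$ and all $a\ge0$,
$$
\int e^{f}\,d\nu_i^a\le Ce^{f(a+iT)},\qquad \int e^{\bar\sigma f}\,d\nu_i^a\le Ce^{g(a+iT)}. \tag{7}
$$
For $i=0$ this holds because $\bar\sigma f\le g+C$.

For $i\ge1$, put $u=a+iT$. The induction hypothesis and Lemma 3(a) give
$$
\nu_i^a(ds)\le C(1+u)^{-3}e^{g(u)}(1+s)^rf'(s)e^{-f(s)}\,ds\qquad\text{on }[0,u].
$$
The first bound in (7) follows from $e^{g(u)}(1+s)^r\le e^{f(u)}$ and $\int_0^uf'\le Lu$. The second follows from $\int_0^\infty(1+s)^rf'(s)e^{-(1-\bar\sigma)f(s)}ds<\infty$.

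Now consider a good path $(x_0,\dots,x_k)$ from $0$ to $y$, with $\ell_0=a$ and $\ell_y=b$.

**Step 2: the reversed path is not good.** Let $j\in\{1,\dots,k-1\}$ be minimal such that $z=x_{k-j}$ has level $s>b+jT$. Since the path is good, $s\le t-jT$.

The path splits into a good path of length $k-j$ from $0$ to $z$, and a good path of length $j$ from $y$ to $z$. Given $\ell_0,\ell_y,\ell_z$, these two paths are certified by disjoint sets of weights and edge variables. The first avoids $y$ and the second avoids $0$, so each is affected only by the conditioning at its own endpoints.

Apply BKR and sum over $y$ and $z$. The contribution to $V_k(a,b)$ is at most
$$
\sum_{j=1}^{k-1}\int_{b+jT<s\le t-jT}V_{k-j}(a,s)\,V_j(b,s)\,\mu(ds).
$$
By the induction hypothesis and Lemma 3(b) with $m=jT$, the integrand is at most
$$
\begin{aligned}
&t^{d+1}(b+jT)^{d+1}\exp\big\{\Psi(t-jT,s)+f(s)/\chi+g(b+jT)/\alpha\big\}\\
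&\qquad\le t^{d+1}e^{\Psi(t,b)}\,(b+jT)^{d+1}e^{f(s)/\chi+g(s)/\alpha}.
\end{aligned}
$$
By (4), the contribution is at most
$$
Ct^{d+1}e^{\Psi(t,b)}\sum_{j\ge1}(jT)^{-2}\le CT^{-2}\,t^{d+1}e^{\Psi(t,b)}. \tag{8}
$$

**Step 3: the reversed path is good.** Some edge $x_ix_{i+1}$ has Euclidean length at least $|y|/k$. Put
$$
j=k-1-i,\qquad h=a+(i+1)T\le t,\qquad h'=b+jT=t+b-h .
$$
Let $s$ and $s'$ be the levels of $x_i$ and $x_{i+1}$. Goodness in both directions gives $s\le a+iT$ and $s'\le b+jT$.

We also have $s,s'\le h\vee b$. Indeed, either $x_{i+1}=y$ and $s'=b$, or $x_{i+1}$ is an inner vertex and $s'\le h$. Hence
$$
\kappa(W_{x_i},W_{x_{i+1}})^\alpha\le e^{(\alpha/\chi-1)f(h\vee b)}\big(e^{f(s)+\bar\sigma f(s')}+e^{\bar\sigma f(s)+f(s')}\big). \tag{9}
$$

Fix the locations and levels of $x_i$ and $x_{i+1}$. The good path from $0$ to $x_i$ and the good path from $y$ to $x_{i+1}$ are vertex-disjoint, and neither uses $U_{x_ix_{i+1}}$. Apply BKR and sum over the two locations. For each $i$, the probability is at most $\lambda(k/|y|)^{d\alpha}$ times the integral of the right side of (9) against $\nu_i^a(ds)\,\nu_j^b(ds')$.

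By (7), this integral is at most
$$
Ce^{(\alpha/\chi-1)f(h\vee b)}\big(e^{f(h)+g(h')}+e^{g(h)+f(h')}\big)\le Ce^{\alpha\Psi(t,b)} .
$$
The last step uses that $f-g$ is increasing, followed by Lemma 3(c).

For every $M>0$ we have $\sum_{y\ne0}\min\{1,M|y|^{-d\alpha}\}\le CM^{1/\alpha}$. Summing over the $k$ values of $i$ and then over $y$, the contribution to $V_k(a,b)$ is at most
$$
Ck^{d+1/\alpha}e^{\Psi(t,b)}\le CT^{-d-1}\,t^{d+1}e^{\Psi(t,b)}. \tag{10}
$$

For $T$ large, (8) and (10) add up to at most the right side of (6). ∎

### 2.4 Proof of Theorem 1(i)

Fix $T$ as in Proposition 4. We show that for some $C_1$ and all $k\ge1$,
$$
\mathbb P\big(B_k\not\subset\{|y|\le \exp(C_1k^{1/\Delta})\}\big)\le C/k . \tag{11}
$$
We have $\mathbb P(\ell_0>k)\le C/k$, and raising $\ell_0$ only adds edges. So we may condition on $\ell_0=a:=k$.

Suppose some path from $0$ has $\ell_{x_j}>a+jT$ for some $j$. Stopped at the first such $j$, it is a good path. By (6), the monotonicity of $g$, and (4), this event has probability at most
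$$
\sum_{j\ge1}\int_{a+jT}^\infty V_j(a,s)\,\mu(ds)\le C\sum_{j\ge1}(a+jT)^{-2}\le C/k .
$$

Suppose this event fails and $B_k$ contains a point of norm greater than $R$. Put $t=a+kT$. Then there are $i<k$ and vertices $u,v$ such that:

- a good path of length $i$ avoiding $v$ joins $0$ to $u$, and $\ell_u\le a+iT$;
- $|u-v|>R/k$ and $U_{uv}\le\lambda e^{2\alpha f(t)/\chi}|u-v|^{-d\alpha}$.

The two conditions are independent. By (7), each $\nu_i^a$ has total mass at most $Ce^{f(t)}$. So the expected number of such triples $(i,u,v)$ is at most
$$
Ck\,e^{(1+2\alpha/\chi)f(t)}(R/k)^{-d(\alpha-1)} .
$$
Since $f(t)\le Ck^{1/\Delta}$, this is at most $C/k$ when $R=\exp(C_1k^{1/\Delta})$ and $C_1$ is large. This proves (11).

By Section 2.1, (11) holds for $G$ under $\mathbb P^0$, and uniformly in $x$ under $\mathbb P^{0,x}$. Taking $k=\lceil c(\log|x|)^\Delta\rceil$ with $c$ small gives the first assertion of (i). The second follows from the Borel–Cantelli lemma along $k=2^j$ and the monotonicity of $B_k$. ∎

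## 3. The upper bound

We return to the original graph $G$ and assume that it is supercritical. Let $\Lambda_v(y)$ be the half-open cube of volume $v$ centred at $y$, let $\Lambda_v=\Lambda_v(0)$, and let $G[\Lambda]$ be the subgraph induced on $\Lambda$. In the Poisson case, expectations of sums over vertices are computed by the Mecke formula.

### 3.1 Two known inputs

The first input is that the infinite cluster is almost surely unique. Since $\varphi>0$, this follows from [GKN] on the lattice and from [CL] in the Poisson case.

The second is the following special case of a theorem of Mönch.

**Theorem** ([M, Theorem 2.1]). *Give the points of $\mathbb Z^d$, or of a Poisson process, i.i.d. uniform marks $s_x\in(0,1)$. Join $x$ and $y$ independently with probability $1-e^{-J(s_x,s_y,|x-y|)}$. Here $J>0$ is symmetric in the marks, non-increasing in each argument, and satisfies $\iiint_{|z|>1}J(s,t,|z|)\,dz\,ds\,dt<\infty$. With $I=[R^{-d(1-\varepsilon)},1-R^{-d(1-\varepsilon)}]$, suppose that*
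$$
\delta_{\rm eff}:=-\lim_{\varepsilon\downarrow0}\ \liminf_{R\to\infty}\frac{\log\iint_{I\times I}J(s,t,R)\,ds\,dt}{d\log R}<2 .
$$
*If the graph has an infinite cluster, then for each $\xi\in(0,1)$, with probability tending to one, the subgraph induced on the cube of side $n$ has a component with more than $n^{d(1-\xi)}$ vertices.*

We apply this with $s_x=W_x^{1-\tau}$, to $G$ under (S2) and to the bond-percolated graph under (S1). In the latter case $J\le C\varphi$, and the integrability condition holds because $\mathbb E\kappa(W,W')<\infty$.

By (1) we have $\delta_{\rm eff}\le\alpha$, which is less than $2$ if $\tau\ge3$. If $\tau<3$, restricting the integral to $s\le2R^{-d(1-\varepsilon)}$ gives
$$
\delta_{\rm eff}\le1+\alpha-\frac{\alpha}{\tau-1}=1+\frac1{1+\eta}<2 .
$$
Under (S3) the conclusion of the theorem is trivial.

A cube of side $\lfloor v^{1/d}/3\rfloor$ lies in $\Lambda_v(y)$ for each of its points $y$. Take the expected number of vertices in the large component of such a cube, and use translation invariance. This shows that for every $\xi\in(0,1)$ and all large $v$,
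$$
\mathbb P^0\big(\text{the component of $0$ in $G[\Lambda_v]$ has at least }v^{1-\xi}\text{ vertices}\big)\ge v^{-\xi}. \tag{12}
$$

### 3.2 Climbing one layer

Put $a_1=\chi^{1-q}$ and $a_2=\alpha^{1-q}$. Then $a_2\le a_1<1$, and (3) gives
$$
a_1/\chi+a_2/\alpha=1,\qquad a_1^\Delta+a_2^\Delta=1. \tag{13}
$$
We have $a_1(1+\eta)\ge1$ and $a_1a_2(1+\eta)=a_2(a_1/\chi)+a_1(a_2/\alpha)<1$. So we can fix $K>1$ with
$$
a_1(1+\eta)<K<\min\{1+\eta,\ 1/a_2\}. \tag{14}
$$

Let $\gamma=(2+1/\rho)/\eta$. For a parameter $\delta\in(0,1]$ and real $N>0$, put
$$
m(N)=N\delta^{-4},\qquad n(N)=m(N)^\gamma e^N,\qquad v(N)=e^{KN}.
$$
Let $E_y(N,k)$ be the event that at least $n(N)$ vertices are within distance $k$ of $y$ in $G[\Lambda_{v(N)}(y)]$.

**Lemma 5.** *There are $\varepsilon,c_0,N_*>0$, independent of $\delta$ and $k$, with the following property. Suppose that*
$$
N\ge N_*,\qquad m(N)\le e^{\varepsilon N},\qquad \mathbb P^0(E_0(a_2N,k))\ge\delta .
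$$
*Condition on the weighted graph inside $\Lambda'=\Lambda_{4^dv(a_1N)}$. Let $S,S'$ be sets of vertices in $\Lambda'$, each of size at least $n(a_1N)$. Then, with conditional probability at least $1-e^{-c_0N}$, at least $n(N)$ vertices are within distance $k+2$ of both $S$ and $S'$ in $G[\Lambda_{v(N)}]$.*

*Proof.* Constants in this proof do not depend on $\delta,k,N$. Write $m=m(N)$, $n_i=n(a_iN)$ and $v_i=v(a_iN)$. Passing to subsets, we may assume that $S$ and $S'$ are disjoint and each has at least $n_1/3$ vertices.

**Scales.** Set
$$
w=(n_1m^{-\alpha})^{1/\chi},\qquad V=wn_2^{1/\alpha}/m,\qquad U=mw^{1+\rho}.
$$
These definitions and (13) give
$$
V\asymp m\,n(N),\qquad V\le w^{1+\rho},\qquad n_1(w/U)^\alpha=1,\qquad n_2(w/V)^\alpha=m^\alpha\ge1. \tag{15}
$$
If $\rho=1$, then in addition $n_1=n_2$, $V=w^2$ and $n_1n_2U^{-\alpha}=m^\alpha\ge1$.

Up to errors $O(\varepsilon N)$, the logarithm of $V$ is $N$, and the logarithms of $w^{1+\rho}$ and $U$ are both $a_1(1+\eta)N$. By (14), if $\varepsilon$ is small, the three ratios $v_1/w^{1+\rho}$, $v_2/V$ and $U/v(N)$ are exponentially small in $N$.

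We can therefore choose $\lceil m\rceil$ disjoint cubes $Q$ of volume $w^{1+\rho}$ inside $\Lambda_{CU}\setminus\Lambda'$, where $\Lambda_{CU}\subset\Lambda_{v(N)}$. Let $Q^\circ$ be the cube concentric with $Q$ and of half its side length.

We use the following consequence of (1). Let $A,B$ be disjoint vertex sets in a cube of volume $Cu$, and suppose that all weights in $A$ are at least $w'$. Then, given the weighted vertices,
$$
\mathbb P(A\text{ is adjacent to }B)\ge1-\exp\big(-c|A||B|\min\{1,w'/u\}^\alpha\big). \tag{16}
$$

Call a vertex $y$ *rich* if $E_y(a_2N,k)$ holds. In that case let $S_y$ be its ball of radius $k$ in $G[\Lambda_{v_2}(y)]$, so that $|S_y|\ge n_2$. We now perform one trial in each cube $Q$.

**The trial when $\tau\ge3$.** Let $Y$ count the rich vertices $y\in Q^\circ$ for which $S_y$ is adjacent to both $S$ and $S'$. For $y\in Q^\circ$, richness and the set $S_y$ are determined by $G[Q]$.

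Since $n_1n_2U^{-\alpha}\ge1$, (16) gives $\mathbb EY\ge c\delta V$. Also $\mathbb EY^2\le CV^2$, because $Y$ is at most the number of vertices in $Q$. By the Paley–Zygmund inequality, $Y\ge c\delta V$ with probability at least $c\delta^2$.

**The trial when $\tau<3$.** Call $z\in Q^\circ$ a *hub* if $W_z\ge w$. Since $Q$ has volume $w^{\tau-1}$, the number $H$ of hubs satisfies $\mathbb EH\ge c$ and $\mathbb EH^2\le C$.

Condition on a hub at $z$ and on its weight. Let $Y_z$ count the rich vertices
$$
y\in\Lambda_{V/4^d}(z)\setminus\Lambda_{V/8^d}(z)
$$
for which $S_y$ is adjacent to $z$. For $y$ in this region, $\Lambda_{v_2}(y)$ lies in $Q$ and does not contain $z$. So $y$ is rich with probability at least $\delta$.

By (15) and (16), $\mathbb EY_z\ge c\delta V$. As before, it follows that $Y_z\ge c\delta V$ with probability at least $c\delta^2$. Independently of this, $z$ is adjacent to both $S$ and $S'$ with probability at least $c$, again by (15) and (16).

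Let $X\le H$ count the hubs with both properties. Then $\mathbb EX\ge c\delta^2$, and hence
$$
\mathbb P(X>0)\ge(\mathbb EX)^2/\mathbb EH^2\ge c\delta^4 .
$$

**Conclusion.** In both cases, with probability at least $c\delta^4$, the trial finds $c\delta V$ vertices within distance $k+2$ of both $S$ and $S'$. Since $\delta m\ge N$, (15) shows that $c\delta V\ge n(N)$ for large $N$.

A trial depends only on the weighted graph in $Q$ and on the edges from $Q$ to $\Lambda'$. So the trials are conditionally independent. They all fail with probability at most $(1-c\delta^4)^m\le e^{-cN}$. ∎

### 3.3 Iteration

Decrease $\varepsilon$ so that $1+\gamma\varepsilon<K$. Choose $\xi>0$ such that
$$
K(1-\xi)>1+\gamma\varepsilon,\qquad 5K\xi\le\varepsilon a_2,\qquad 2K\xi<c_0 .
$$
Take $N_0\ge N_*$ large, and set $\delta=\tfrac12e^{-K\xi N_0}$ and $N_i=N_0a_1^{-i}$. Then $m(N)\le e^{\varepsilon N}$ and $n(N)\le v(N)^{1-\xi}$ for all $N\ge a_2N_0$. Moreover,
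$$
\sum_{i\ge0}e^{-c_0N_i}\le\delta^2. \tag{17}
$$

Let $k(N)=AN^\Delta-2$, with $A$ so large that $k(a_2N_0)\ge n(N_0)$. By (13),
$$
k(N)=k(a_1N)+k(a_2N)+2 .
$$
Write $E_y(N)=E_y(N,k(N))$.

In a connected graph with at least $n$ vertices, every ball of radius $n$ contains at least $n$ vertices. So (12) gives
$$
\mathbb P^0(E_0(N))\ge2\delta\qquad\text{for }a_2N_0\le N\le N_0. \tag{18}
$$

We claim that for all $N>N_0$,
$$
\mathbb P^0\big(E_0(a_1N)\setminus E_0(N)\big)\le e^{-c_0N}\qquad\text{and}\qquad \mathbb P^0(E_0(N))\ge\delta. \tag{19}
$$
We use induction on the least $j$ with $a_1^jN\le N_0$. Since $a_2\le a_1$, either (18) or the induction hypothesis gives $\mathbb P^0(E_0(a_2N))\ge\delta$. Apply Lemma 5 with $S=S'$ equal to the ball provided by $E_0(a_1N)$. This gives the first inequality. Summing it over $N,a_1N,\dots,a_1^{j-1}N$ and using (17) and (18) gives the second.

Call a vertex $y$ *fast* if $E_y(N_i)$ holds for all $i\ge0$. By (17) and (19),
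$$
\mathbb P^0\big(E_0(N_0)\text{ holds and $0$ is not fast}\big)\le\delta^2. \tag{20}
$$
Together with (18), this shows that $0$ is fast with positive probability. By ergodicity, fast vertices exist almost surely. Each of them lies in the unique infinite cluster.

### 3.4 Proof of Theorem 1(ii)

Let $A_i(y)$ be the event that at least $n(N_i)$ vertices are within distance $2k(N_i)$ of $y$ in $G[\Lambda_{2v(N_i)}(y)]$. If the cluster of $0$ is infinite, then a finite path joins $0$ to a fast vertex. Therefore
$$
\text{almost surely on }\{0\leftrightarrow\infty\},\quad A_i(0)\text{ holds for all large }i. \tag{21}
$$

**Ball growth.** We have $n(N_i)\ge e^{N_i}$ and $k(N_i)\asymp N_i^\Delta$, and the ratio $N_{i+1}/N_i$ is constant. So (21) gives $\log|B_k|\ge ck^{1/\Delta}$ for all large $k$. The matching upper bound follows from (i).

**Distances.** Given $x$, let $i$ be minimal with $x\in\Lambda_{v(N_i)}$. Then $N_i\asymp\log|x|$ as $|x|\to\infty$.

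Both $\Lambda_{2v(N_i)}(0)$ and $\Lambda_{2v(N_i)}(x)$ lie in $\Lambda_{4^dv(N_i)}$. On $A_i(0)\cap A_i(x)$, apply Lemma 5 with $N=N_{i+1}$, taking $S$ and $S'$ to be the balls around $0$ and $x$. With conditional probability $1-o(1)$, some vertex is close to both sets, and so
$$
D(0,x)\le4k(N_i)+2\big(k(a_2N_{i+1})+2\big)\le C(\log|x|)^\Delta. \tag{22}
$$

It remains to compare $A_i(0)\cap A_i(x)$ with $\{D(0,x)<\infty\}$. Under $\mathbb P^{0,x}$, let $G^0$ be $G$ on the lattice, and $G$ with $x$ deleted in the Poisson case. Then $G^0$ has law $\mathbb P^0$.

If $D(0,x)<\infty$, then the cluster of $0$ in $G^0$ is either infinite, or finite and contains or is adjacent to $x$. The second alternative has probability $o(1)$, by dominated convergence. Now (21), and the same argument at $x$, give
$$
\mathbb P^{0,x}\big(\{D(0,x)<\infty\}\setminus(A_i(0)\cap A_i(x))\big)\to0 .
$$
Combined with (22), this shows that $\mathbb P^{0,x}\big(C(\log|x|)^\Delta<D(0,x)<\infty\big)\to0$.

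Finally, the conditioning event has probability bounded away from zero. For large $|x|$, the events $E_0(N_0)$ and $E_x(N_0)$ are independent. Adding a vertex preserves fastness, so by (18) and (20), both $0$ and $x$ are fast with probability at least $4\delta^2-2\delta^2$. By (22),
$$
\liminf_{|x|\to\infty}\mathbb P^{0,x}(D(0,x)<\infty)\ge2\delta^2 .
$$
Together with (i), this proves (ii). ∎

## 4. Proof of Corollary 2

Here $\sigma=1$ and $\mathbb EW^2<\infty$. By (1), $\sum_{z\ne0}\varphi(w,w',|z|)\le Cww'$. So the expected number of paths of length $k$ from $0$ is at most $M^k$ for some constant $M$.

Let $\omega$ be an edge cost. Choose $s>0$ with $\mathbb Ee^{-s\omega}\le1/(4M)$, and then $\varepsilon>0$ with $e^{s\varepsilon}\le2$. By Markov's inequality, the expected number of paths of length $k$ from $0$ with cost at most $\varepsilon k$ is at most $2^{-k}$.

Hence, almost surely, every sufficiently long path from $0$ costs at least $\varepsilon$ times its length. The lower bound now follows from Theorem 1(i).

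For the upper bound, choose a shortest path from $0$ to $x$ without looking at the costs. Apply Theorem 1(ii) to its length and the weak law of large numbers to its cost. ∎
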